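\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\sbp}{\text{super-bp}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\title{Robust Stable Marriages under Partial Information:\\ Between $n$ and $n^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ men and $n$ women report strict weak orders, leaving out at most a $\delta$ fraction of all pairwise comparisons, and that we want a matching whose worst-case number of blocking pairs, over all completions, is smallest. Menon and Larson gave an $\OO(\min\{\delta n^3,\delta^{1/2}n^2\})$-approximation, proved hardness within $(n\sqrt\delta)^{1-\epsilon}$, and proposed a route to an $\OO(n)$-approximation for general instances.

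We improve both bounds. First, we give a deterministic $\OO(\min\{\delta n^3,\delta^{1/3}n^{5/3},n^{3/2}\})$-approximation. For constant $\delta$ this is the first polynomial improvement on the trivial factor $n^2$, and the $n^{3/2}$ bound extends to arbitrary partial orders. Second, we show that the factor $n/150$ is NP-hard already for $\delta\ge n^{-2+\epsilon}$, and that an $\OO(n)$-approximation would give a constant-factor approximation for Directed Feedback Vertex Set. The latter is ruled out by the Unique Games Conjecture and, according to a recent preprint, by $\mathrm{P}\ne\mathrm{NP}$ alone. Finally, for $\delta=n^{-\gamma}$ with $2\le\gamma<3$ we show that the optimal exponent of the approximation factor is exactly $3-\gamma$.
\end{abstract}

\section{Introduction}

Participants in a large matching market seldom report a full ranking of the other side. A designer who sees only rankings with ties cannot know which pairs will block once the missing comparisons are made, and there may be no matching that is stable under every completion of the reports. Menon and Larson \cite{ML18} proposed to choose a matching whose largest number of blocking pairs, over all completions, is as small as possible. They showed that this is the same as minimizing the number of \emph{super-blocking pairs}, and studied how well it can be done in terms of the number $n$ of agents on each side and the fraction $\delta$ of missing comparisons.

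\subsection{What was known?}

Breaking ties arbitrarily and computing a stable matching gives an $\OO(\min\{\delta n^3,\delta^{1/2}n^2\})$-approximation \cite[Theorem 4]{ML18}. For $16/n^2\le\delta\le1/4$, no algorithm restricted to weakly-stable matchings does better \cite[Theorem 5]{ML18}. For constant $\delta$ this guarantee is trivial, since there are only $n^2$ pairs. The factor $\OO(n)$ is attainable if ties occur on one side only and only at the bottom of the lists \cite[Theorem 10]{ML18}. On the negative side, the factor $(n\sqrt\delta)^{1-\epsilon}$ is NP-hard for constant $\delta$ and $\epsilon$ \cite[Theorem 12]{ML18}. We know of no later improvement to these bounds.

This leaves two questions. \emph{i)} Does giving up weak stability allow a better guarantee on general instances? \emph{ii)} Is the factor $\OO(n)$ attainable in general, as the approach of \cite[Section 4.2]{ML18} aims to show?

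\subsection{Our Contributions}

\begin{itemize}
\item We answer the first question positively (Theorem~\ref{thm:alg}). Our algorithm has factor
\[
\OO\big(\min\{\delta n^3,\ \delta^{1/3}n^{5/3},\ n^{3/2}\}\big),
\]
which improves the earlier one whenever $\delta n^2\to\infty$. It solves a linear program, uses the solution to truncate the preference lists, and runs the Gale--Shapley algorithm on what remains.

\item We answer the second question negatively (Theorem~\ref{thm:hard}). For $\delta\ge n^{-2+\epsilon}$, a $Cn$-approximation gives a $(1+48C)$-approximation for Directed Feedback Vertex Set. So the factor $n/150$ is NP-hard, and no $\OO(n)$-approximation exists under the assumptions in Section~\ref{sec:prob}. Under the same assumptions, the agent-deletion problem of \cite{ML18} has no constant-factor approximation (Corollary~\ref{cor:del}).

\item We determine the optimal exponent when little information is missing. For $\delta=n^{-\gamma}$ with $2\le\gamma<3$, the factor $\OO(\delta n^3)$ obtained by arbitrary tie-breaking cannot be improved by any power of $n$ unless $\mathrm P=\mathrm{NP}$.
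\end{itemize}

The table summarizes these results, with constant factors omitted from the upper bounds.
\begin{center}
\begin{tabular}{l|c|c|c}
missing information & upper bound in \cite{ML18} & our upper bound & factor we rule out\\\hline
$n^{-1/2}\le\delta\le1$ & $\delta^{1/2}n^2$ & $n^{3/2}$ & $Cn$ for every $C$\\
$n^{-2+\epsilon}\le\delta\le n^{-1/2}$ & $\delta^{1/2}n^2$ & $\delta^{1/3}n^{5/3}$ & $Cn$ for every $C$\\
$\delta=n^{-\gamma}$, $2\le\gamma<3$ & $\delta n^3$ & $\delta n^3$ & $(\delta n^3)^{1-\epsilon}$
\end{tabular}
\end{center}
We do not determine the optimal exponent in the first two rows. Corollary~\ref{cor:lbc} identifies an obstacle: reaching the factor $n^{1+o(1)}$ would give a subpolynomial approximation for directed length-bounded cuts.

\subsection{Related Work}

Super-stability is due to Irving \cite{Irv94}, who showed how to find a super-stable matching when one exists. Drummond and Boutilier \cite{DB13} used a minimax criterion to guide preference elicitation. Kamiyama \cite{Kam24} studied the exact complexity of deleting agents so that a super-stable matching exists. Minimizing the number of blocking pairs is hard to approximate in several other models \cite{ABM05,HIM09,HIM16}, and Glitzner and Manlove \cite{GM26} recently considered the largest number of blocking pairs containing any one agent.

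Our linear program adds slack variables to the description of the super-stable matching polytope given by Hu and Garg \cite{HG21}. Laying out a fractional matching along the unit interval is the idea of Teo and Sethuraman \cite{TS98}. Their rounding relies on the stability constraints being tight on the support \cite{RRV93}. This fails once slack is allowed, and we replace it by an estimate that holds on average. Our bound on the number of unmatched agents is an approximate, fractional form of the fact that all stable matchings match the same agents \cite{GS85}.

Two devices in our reduction are adapted from Hamada, Iwama and Miyazaki \cite{HIM16} and from \cite{ML18}: enforcing a budget through a limited number of special agents, and punishing unintended pairs with a large pool of dummy agents. The rings we use are modelled on rotations \cite{GI89}.

\section{Preliminaries}

Let $U$ and $W$ be the sets of men and women, with $|U|=|W|=n\ge2$. Each agent $v$ submits a strict weak order $\succ_v$ over the other side. Its classes of mutually incomparable agents are its \emph{ties}; a tie may have just one member. We write $a\succeq_v b$ if $b\succ_v a$ does not hold. Matchings are perfect unless we call them partial. The number of missing comparisons is $T=\sum_Q\binom{|Q|}2$, summed over all ties $Q$ of all agents, and the \emph{amount of missing information} is $T/(n^2(n-1))$.

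\begin{definition}
A pair $(m,w)\notin\M$ is a \emph{super-blocking pair} of a matching $\M$ if $w\succeq_m\M(m)$ and $m\succeq_w\M(w)$. The set of these pairs is $\sbp(\M)$. The matching is \emph{weakly-stable} if there is no pair for which both preferences are strict.
\end{definition}

We will use the following bound, which is the content of \cite[Theorem 4]{ML18}.

\begin{lemma}\label{lem:weak}
A weakly-stable matching has at most $\min\{T,2\sqrt{nT}\}$ super-blocking pairs.
\end{lemma}

\begin{proof}
Let $\ell_v$ be the size of the tie of $v$ that contains $v$'s partner. In every super-blocking pair, some member is tied with the other member's partner. So there are at most $\sum_v(\ell_v-1)$ such pairs. Now use $\sum_v\ell_v(\ell_v-1)\le2T$, together with the Cauchy--Schwarz inequality for the second bound.
\end{proof}

\subsection{What problems do we consider?}\label{sec:prob}

\begin{problem}[$\delta$-min-bp-super-stable-matching]\label{prob:main}
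Given an instance whose amount of missing information is at most $\delta$, find a matching $\M$ minimizing $|\sbp(\M)|$.
\end{problem}

We denote the minimum by $\OPT$ and allow $\delta$ to depend on $n$. Note that $T\le\delta n^3$. By \cite[Lemma 1]{ML18}, $|\sbp(\M)|$ is the maximum number of blocking pairs of $\M$ over all completions, so our results apply unchanged to the minimax problem. All approximation algorithms are required to run in polynomial time.

Our lower bounds start from Directed Feedback Vertex Set (DFVS), which asks for the fewest vertices whose deletion makes a digraph acyclic. We use two facts about it.
\begin{enumerate}[label=(\Alph*)]
\item It is NP-hard to approximate within $1.36$. This is true of Vertex Cover \cite{DS05}, which is the special case in which every arc lies in a 2-cycle.
\item Under the Unique Games Conjecture, it is NP-hard to approximate within any constant factor \cite{GHMRC11,Sve13}. Recent preprints prove that conjecture \cite{OAI26a} and state this NP-hardness with no assumption \cite{OAI26b}.
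\end{enumerate}
Splitting each vertex into an arc is the standard approximation-preserving reduction from DFVS to Feedback Arc Set, where arcs are deleted instead.

\section{Beyond Weak-Stability: An $\OO(n^{3/2})$ approximation algorithm}

\subsection{The algorithm}

For pairs $e,f\in U\times W$ that share an agent $v$, we write $f\succ_v e$ if $v$ strictly prefers the partner in $f$ to the partner in $e$. Given weights $x$ on the pairs and a pair $e=(m,w)$, let
\[
a_e=\sum_{f\succ_m e}x_f,\qquad a'_e=\sum_{f\succ_w e}x_f .
\]
Let $u_e$ be the total weight of the pairs $f\ne e$ at $m$ that $m$ finds incomparable with $e$, and define $u'_e$ in the same way at $w$. Consider the linear program
\begin{equation}\label{eq:lp}
\min\sum_e b_e\quad\text{subject to}\quad \sum_{e\ni v}x_e=1\ \ \forall v,\qquad a_e+a'_e+x_e+b_e\ge1\ \ \forall e,\qquad x,b\ge0 .
\end{equation}
The indicator vectors of a matching and of its super-blocking pairs form a feasible solution. So the optimal value $\kappa$ satisfies $\kappa\le\OPT$.

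\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm 1}
\begin{enumerate}
\item Compute an optimal solution $(x,b)$ of \eqref{eq:lp}. Fix a linear extension $>_v$ of every agent's order.
\item For every $q\in\{2,\dots,7n^2\}$, with $\eta=1/q$, and every $\theta\in[0,1-\eta]$, let
\[
G_\theta=\{f:\ a_f+u_f<\theta+2\eta\ \text{ and }\ a'_f+u'_f<1-\theta+\eta\}.
\]
Let $\N_\theta$ be the partial matching found by the Gale--Shapley algorithm \cite{GS62} with preferences $>_v$ when only the pairs in $G_\theta$ are acceptable. Extend $\N_\theta$ to a matching $\M_\theta$ by any fixed rule.
\item Among all the $\M_\theta$ and one stable matching for the orders $>_v$, return a matching with the fewest super-blocking pairs.
\end{enumerate}
\end{minipage}}
\medskip

For each $q$, the graph $G_\theta$ changes at no more than $2n^2$ values of $\theta$. It suffices to try these values and one value in each interval they delimit, so the algorithm runs in polynomial time.

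\begin{theorem}\label{thm:alg}
Algorithm 1 returns a matching with at most
\[
\min\big\{T,\ \ 42\,(n^2\,T\cdot\OPT)^{1/3},\ \ 42\,n^{3/2}\,\OPT^{1/2}\big\}
\]
super-blocking pairs. In particular, it is an $\OO(\min\{\delta n^3,\delta^{1/3}n^{5/3},n^{3/2}\})$-approximation for Problem~\ref{prob:main}. The third bound holds even if the agents submit arbitrary strict partial orders.
\end{theorem}

\begin{proof}
Fix $q$ and draw $\theta$ uniformly from $[0,1-\eta]$; its density is at most $2$. Let $Y_\theta$ be the set of super-blocking pairs of $\M_\theta$ whose members are both matched in $\N_\theta$. We use two lemmas, proved in Sections~\ref{sec:unmatched} and~\ref{sec:inner}.

\begin{lemma}\label{lem:unmatched}
For strict partial orders, $\E[\,n-|\N_\theta|\,]\le7\kappa/\eta$.
\end{lemma}

\begin{lemma}\label{lem:inner}
For strict partial orders, $\E|Y_\theta|\le2\kappa+6\eta n^2$. For strict weak orders, also $\E|Y_\theta|\le8\kappa+6\sqrt{\eta nT}$.
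\end{lemma}

Each of the $2(n-|\N_\theta|)$ agents left unmatched by $\N_\theta$ lies in at most $n$ pairs. Put $k=\OPT\ge\kappa$. Since $14nq\kappa+8\kappa\le18nqk$, for every $q$ some $\theta$ satisfies
\begin{equation}\label{eq:main}
|\sbp(\M_\theta)|\le18nqk+6\min\big\{n^2/q,\ \sqrt{nT/q}\big\},
\end{equation}
where for partial orders only the first term of the minimum is available.

If $k=0$, then $q=7n^2$ makes the right side less than $1$, and the output is super-stable. So let $k\ge1$. The bound $T$ follows from Lemma~\ref{lem:weak}, because the last candidate in Step 3 is weakly-stable.

For the second bound, let $\rho=(T/(nk^2))^{1/3}\le n$ and $H=(n^2Tk)^{1/3}$. Then $nk\rho=H$ and $\sqrt{nT}=H\sqrt\rho$. If $\rho\le1$, Lemma~\ref{lem:weak} gives the bound $2H$. Otherwise $q=\lceil\rho\rceil$ lies in $[2,2\rho]$, and \eqref{eq:main} gives $36H+6H$.

The third bound is trivial if $k\ge n$. Otherwise $q=\lceil\sqrt{n/k}\,\rceil$ lies in $[2,2\sqrt{n/k}\,]$, and \eqref{eq:main} gives $(36+6)n^{3/2}k^{1/2}$.
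\end{proof}

\subsection{Proof of Lemma~\ref{lem:unmatched}}\label{sec:unmatched}

Let $s_e=a_e+a'_e+x_e-1$, so that $s_e\ge-b_e$, and let $d_e=|s_e|+u_e+u'_e$. We first show that $d_e$ is small on average over the support of $x$.

\begin{claim}\label{clm:tight}
$\sum_e x_ed_e\le3\kappa$.
\end{claim}

\begin{proof}
For every man $m$ we have $1=(\sum_{e\ni m}x_e)^2=\sum_{e\ni m}x_e(2a_e+u_e+x_e)$, and similarly for every woman. Adding these $2n$ identities and using $\sum_ex_e=n$ gives $\sum_ex_e(2s_e+u_e+u'_e)=0$. Hence
\[
\sum_ex_ed_e=\sum_ex_e(|s_e|-2s_e)\le3\sum_ex_eb_e\le3\kappa.\qedhere
\]
\end{proof}

For $e=(m,w)$, put $A_e=\sum_{f>_me}x_f$, $A'_e=\sum_{f>_we}x_f$ and $B_e=1-A'_e-x_e$. Define
\[
I_e=[A_e,A_e+x_e),\qquad J_e=[B_e,B_e+x_e).
\]
The intervals $I_e$ at a man partition $[0,1)$, with better pairs to the left. The intervals $J_e$ at a woman partition $[0,1)$, with better pairs to the right. We have $0\le A_e-a_e\le u_e$ and $0\le A'_e-a'_e\le u'_e$, and also $B_e-A_e=-s_e-(A_e-a_e)-(A'_e-a'_e)$. Therefore
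\begin{equation}\label{eq:shift}
B_e-A_e\le b_e\qquad\text{and}\qquad|B_e-A_e|\le d_e .
\end{equation}

Let $K=[\theta,\theta+\eta)$, and write $|\cdot|$ for length. Set
\[
y_f=\frac1\eta\min\{|I_f\cap K|,|J_f\cap K|\}\quad\text{if }d_f\le\eta,\qquad y_f=0\quad\text{otherwise}.
\]
If $y_f>0$, then $A_f<\theta+\eta$, $A'_f<1-\theta$ and $u_f,u'_f\le\eta$. So $y$ is supported on $G_\theta$.

\begin{claim}\label{clm:window}
$\E[\,n-\sum_fy_f\,]\le6\kappa/\eta$.
\end{claim}

\begin{proof}
Since $\sum_f|I_f\cap K|=\eta n$, we have $n-\sum_fy_f=\sum_f(|I_f\cap K|/\eta-y_f)$, and every term is nonnegative. We show that the integral of the term of $f$ over all real $\theta$ is at most $x_fd_f/\eta$.

If $d_f>\eta$, the integral equals $x_f$, which suffices. Otherwise the term is at most $1/\eta$ times the measure of the set of $r\in[0,x_f)$ with $A_f+r\in K$ and $B_f+r\notin K$. For fixed $r$, the values of $\theta$ for which this happens have measure at most $|A_f-B_f|\le d_f$, as required. Now apply Claim~\ref{clm:tight} and the bound $2$ on the density.
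\end{proof}

As $\N_\theta$ is stable in $G_\theta$, every $f\in G_\theta\setminus\N_\theta$ shares an agent $v$ with some $e\in\N_\theta$ such that $e>_vf$. Consequently
\begin{align*}
\sum_fy_f&\le\sum_{e=(m,w)\in\N_\theta}\Big(y_e+\sum_{f:\,e>_mf}y_f+\sum_{f:\,e>_wf}y_f\Big)\\
&\le\sum_{e\in\N_\theta}\frac{|K\cap[A_e,1)|+|K\cap[0,B_e)|}{\eta}
\le\sum_{e\in\N_\theta}\Big(1+\frac{b_e}\eta\Big)\le|\N_\theta|+\frac\kappa\eta .
\end{align*}
The third inequality holds because, by \eqref{eq:shift}, $[A_e,1)$ and $[0,B_e)$ overlap in length at most $b_e$. Together with Claim~\ref{clm:window}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:inner}}\label{sec:inner}

Let $e=(m,w)\in Y_\theta$, and let $f$ be the pair of $m$ in $\N_\theta$. Then $f\ne e$, and $f\succ_me$ does not hold. By transitivity, $e$ and all the pairs that $m$ strictly prefers to $e$ are different from $f$ and not strictly worse than $f$. Their total weight is thus at most $a_f+u_f$. Since $f\in G_\theta$, and the same argument applies to $w$, we get
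\begin{equation}\label{eq:live}
a_e+x_e<\theta+2\eta\qquad\text{and}\qquad a'_e+x_e<1-\theta+\eta .
\end{equation}
Combining these with the constraint of \eqref{eq:lp} for $e$ gives
\begin{equation}\label{eq:range}
a_e-2\eta<\theta<a_e+b_e+\eta\qquad\text{and}\qquad a'_e-\eta<1-\theta<a'_e+b_e+2\eta .
\end{equation}
So $\Pr[e\in Y_\theta]\le2(b_e+3\eta)$. Summing over $e$ proves the first bound.

Now suppose that the orders are weak orders. Pairs with $b_e>\eta$ contribute at most $\sum_e8b_e=8\kappa$ to $\E|Y_\theta|$. To count the others, note that $a_e$ is constant on each tie of a man, and $a'_e$ on each tie of a woman. Call a tie \emph{current} if this constant lies in $(\theta-2\eta,\theta+2\eta)$ for a man, or in $(1-\theta-3\eta,1-\theta+\eta)$ for a woman. Each tie is current with probability at most $8\eta$. By \eqref{eq:range}, if $e\in Y_\theta$ and $b_e\le\eta$, then both ties containing $e$ are current.

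Next, every $e=(m,w)\in Y_\theta$ is tied with the $\N_\theta$-pair of one of its members. Suppose not, so that both members strictly prefer $e$. If $f$ is the pair of $m$, then $m$ strictly prefers the whole tie of $e$ to $f$, so $a_e+u_e\le a_f<\theta+2\eta$. Likewise $a'_e+u'_e<1-\theta+\eta$. Hence $e$ lies in $G_\theta$ and blocks $\N_\theta$, a contradiction.

Let $\ell_v$ be the size of the tie containing $v$'s partner in $\N_\theta$ if that tie exists and is current, and let $\ell_v=1$ otherwise. By the Cauchy--Schwarz inequality, the number of $e\in Y_\theta$ with $b_e\le\eta$ is at most
\[
\sum_v(\ell_v-1)\le\Big(2n\sum_{Q\text{ current}}|Q|(|Q|-1)\Big)^{1/2}.
\]
By Jensen's inequality, the expectation of this is at most $\sqrt{2n\cdot8\eta\cdot2T}\le6\sqrt{\eta nT}$.\qed

\section{Can we get an $\OO(n)$ approximation in general?}

\subsection{Inapproximability results}

\begin{theorem}\label{thm:hard}
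Let $\epsilon>0$ be a constant.
\begin{enumerate}[label=\roman*)]
\item If $\delta\ge n^{-2+\epsilon}$, it is NP-hard to approximate Problem~\ref{prob:main} within $n/150$.
\item If $\delta\ge n^{-2+\epsilon}$ and $C$ is a constant, a $Cn$-approximation for Problem~\ref{prob:main} gives a $(1+48C)$-approximation for DFVS. Hence, by (B), there is no $\OO(n)$-approximation unless $\mathrm P=\mathrm{NP}$, assuming either the Unique Games Conjecture or the theorem of \cite{OAI26b}.
\item If $\delta=n^{-\gamma}$ for a constant $\gamma\in[2,3)$ and $\epsilon<3-\gamma$, it is NP-hard to approximate Problem~\ref{prob:main} within $n^{3-\gamma-\epsilon}$.
\end{enumerate}
\end{theorem}

All three parts come from one reduction, which passes through the following cut problem.

\begin{definition}[chain system]
A \emph{chain system} consists of a set $V$ of nodes, two distinct nodes $\top,\bot\in V$, and \emph{items} $1,\dots,N$. Each item $a$ has $R$ ordered pairs of nodes $(s_{a,\ell},t_{a,\ell})$, $1\le\ell\le R$. The \emph{size} of the system is $S=\max\{|V|,N,R\}$.

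For a set $X$ of items, let $D_X$ be the digraph on $V$ with arcs $s_{a,\ell}\to t_{a,\ell}$ for all $a\notin X$ and all $\ell$. Let $D_X^+$ be the digraph with arcs $s_{a,\ell}\to t_{a,\ell'}$ for all $a\notin X$ and $\ell'\le\ell$. We call $X$ a \emph{cut} if $D_X$ has no path from $\top$ to $\bot$, and a \emph{strong cut} if $D_X^+$ has none.
\end{definition}

\begin{proposition}\label{prop:red}
Take a chain system of size $S$, an integer $1\le k\le N$, a positive multiple $\nu$ of $384S^7$, and an integer $n\ge2\nu$. In time polynomial in $n$, one can construct an instance with $n$ agents on each side and $T\le512\nu S^8$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If there is a strong cut with at most $k$ items, then $\OPT\le2k$.
\item From any matching with $\beta$ super-blocking pairs, one can compute in polynomial time a cut with at most $k+12\beta/\nu$ items.
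\end{enumerate}
\end{proposition}

We prove the proposition in Section~\ref{sec:red}, after deriving its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take an instance of Feedback Arc Set with $R$ vertices; we may assume it has a cycle. Create nodes $(v,\ell)$ for all vertices $v$ and $0\le\ell\le R$. Identify all nodes $(v,0)$ with $\top$ and all nodes $(v,R)$ with $\bot$. Each arc $a=(u,v)$ becomes an item with $s_{a,\ell}=(u,\ell-1)$ and $t_{a,\ell}=(v,\ell)$.

Every cut $X$ is a feedback arc set, since a surviving cycle gives a walk with $R$ arcs and hence a path from $\top$ to $\bot$ in $D_X$. Conversely, let $X$ be a feedback arc set, and let $L(v)\le R-1$ be the length of the longest surviving path ending at $v$. The set $\{(v,\ell):\ell\le L(v)\}$ contains $\top$, avoids $\bot$, and is closed under the arcs of $D^+_X$. So $X$ is a strong cut.

Suppose we have a $\rho$-approximation for the instances of Proposition~\ref{prop:red}. Run it for every $k$, and keep the smallest cut obtained. When $k$ is the optimum, we have $\beta\le2k\rho$. So we approximate Feedback Arc Set, and hence DFVS, within
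\begin{equation}\label{eq:transfer}
1+24\rho/\nu .
\end{equation}

For parts i) and ii), take $n=2\nu$, with $\nu$ polynomial in $S$ and so large that $n^\epsilon\ge512S^8$. The amount of missing information is at most $512S^8/n^2\le\delta$. With $\rho=Cn$, the factor \eqref{eq:transfer} is $1+48C$. For $C=1/150$ this is $1.32$, and (A) applies.

For part iii), let $\nu$ be the largest multiple of $384S^7$ that is at most $n^{3-\gamma}/(1024S^8)$. Choose $n$ polynomial in $S$ and so large that $\nu\ge75n^{3-\gamma-\epsilon}$. Then $n\ge2\nu$ and $T\le n^{3-\gamma}/2\le\delta n^2(n-1)$. With $\rho=n^{3-\gamma-\epsilon}$, the factor \eqref{eq:transfer} is again at most $1.32$.
\end{proof}

The \emph{min-delete-super-stable-matching} problem of \cite{ML18} asks for the fewest agents whose deletion leaves an instance with a perfect super-stable matching. An $(\alpha,\beta)$-approximation may delete $\alpha$ times the optimal number of agents, and must match the rest with at most $\beta$ super-blocking pairs. The approach proposed in \cite[Section 4.2]{ML18} is to achieve $\alpha\in\OO(1)$ and $\beta\in\OO(n)$.

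\begin{corollary}\label{cor:del}
Unless DFVS has a constant-factor approximation, min-delete-super-stable-matching has no $(\OO(1),\OO(n))$-approximation. In particular, it has no constant-factor approximation.
\end{corollary}

\begin{proof}
We argue as in \cite[Proposition 15]{ML18}. Instances with $\OPT=0$ are solved exactly by Algorithm 1, so let $\OPT\ge1$. Deleting the men in the super-blocking pairs of an optimal matching, together with their partners, is feasible. So an $(\alpha,\beta)$-approximation deletes at most $2\alpha\OPT$ agents. Matching these arbitrarily gives at most $2\alpha n\OPT+\beta$ super-blocking pairs in all. Now apply Theorem~\ref{thm:hard}.
\end{proof}

The \emph{directed length-bounded cut} problem asks for the fewest arcs whose deletion destroys all paths with at most $R$ arcs from a vertex $v_0$ to a vertex $v_1$. For general $R$, the approximation factors we know of are polynomial in the size of the graph \cite{BEH10,CK20}.

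\begin{corollary}\label{cor:lbc}
An $\OO(n^{1+\epsilon})$-approximation for Problem~\ref{prob:main} with $\delta=1$ gives an $\OO(p^{14\epsilon})$-approximation for directed length-bounded cut on $p$ vertices.
\end{corollary}

\begin{proof}
We may assume $R<p$. Use nodes $(v,\ell)$ for $0\le\ell\le R$, with $\top=(v_0,R)$ and all nodes $(v_1,\ell)$ identified with $\bot$. An arc $a=(u,v)$ becomes an item with $s_{a,\ell}=(u,\ell)$ and $t_{a,\ell}=(v,\ell-1)$, so $S\le p^2$. Every cut is a feasible solution. Every feasible solution $X$ is a strong cut, because the set $\{(v,\ell):\operatorname{dist}(v_0,v)\le R-\ell\}$, with distances taken after deleting $X$, is closed under the arcs of $D_X^+$. Apply \eqref{eq:transfer} with $n=2\nu=768S^7$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:red}}\label{sec:red}

Each node will be a large gadget, called a hub, that is either on or off. Each item will pass the state ``on'' from $s_{a,\ell}$ to $t_{a,\ell}$, unless a displaced man travels through the item. We provide $k$ such displacements at a cost of two super-blocking pairs each, and any further one costs $\Omega(\nu)$.

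The difficulty is that a pair introduced to enforce an implication can also be \emph{matched}. This could carry one displacement from item to item and disable many items at once. To prevent it, hubs are built so that a displacement can neither leave a hub that is off nor enter a hub that is on.

\subsubsection{The construction}

Let $\lambda=4S^2$, $\tau=\lambda^2$ and $J=\nu/(24S^3)$. Both $J$ and $\nu$ are positive multiples of $\tau$, and
\begin{equation}\label{eq:par}
J\tau/8=\nu S/12 .
\end{equation}

\paragraph{Rings.} A \emph{point} $i$ consists of a man $m_i$ and a woman $w_i$. Points are arranged in cyclically ordered \emph{rings}, and $i^+$ and $i^-$ denote the successor and predecessor of $i$.
\begin{itemize}
\item Every node has a \emph{hub} of $J$ rings, divided into batches of $\tau$ rings. Each of these rings has the form $(g,\mathsf A,h,\mathsf B,f)$, where $g,h,f$ are single points and $\mathsf A,\mathsf B$ are runs of $\lambda$ points.
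\item Every item $a$ has rings $(a,1),\dots,(a,R)$. Each has the form $(p,\mathsf C,r,\mathsf D)$, where $p,r$ are single points and $\mathsf C,\mathsf D$ are runs of $\tau$ points.
\end{itemize}

\paragraph{Links.} We place directed \emph{links} between points as follows.
\begin{enumerate}[label=(L\arabic*)]
\item From every $h$ to every $g$ in the same batch.
\item From every $\mathsf B$-point to every $\mathsf A$-point in the same hub.
\item From every $f$ in the hub $s_{a,\ell}$ to every $\mathsf C$-point of the ring $(a,\ell)$.
\item From every $\mathsf D$-point of the ring $(a,\ell)$ to every $h$ in the hub $t_{a,\ell}$.
\item From the point $r$ of the ring $(a,\ell)$ to the point $p$ of the ring $(a,\ell-1)$, for $\ell\ge2$.
\end{enumerate}

\paragraph{Short lists.} The preference lists of a point $i$ begin with
\[
m_i:\ w_i\succ\{w_j:i\to j\}\succ w_{i^+},\qquad\qquad
w_i:\ m_{i^-}\succ\{m_j:j\to i\}\succ m_i .
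\]
The middle group is a single tie if its links are of type (L1), and is ordered strictly but arbitrarily otherwise. There are two exceptions. In every ring of the hub $\top$, we remove the pair $(m_g,w_g)$ from both lists. In every ring of the hub $\bot$, we remove the pair $(m_f,w_g)$ from both lists.

We add $k$ \emph{token men} and $k$ \emph{token women}, each numbered $1,\dots,k$. Every token man lists the women of the points $p$ of the rings $(1,R),\dots,(N,R)$, in this order. Each of these women appends the token men to her list in numerical order. Every token woman lists the men of the points $r$ of the rings $(1,1),\dots,(N,1)$, in this order. Each of these men appends the token women to his list in numerical order.

The agents introduced so far are the \emph{core} agents, and a pair is \emph{listed} if it occurs in the short lists. Each side has
\[
|V|J(2\lambda+3)+NR(2\tau+2)+k\le3\lambda SJ+3\tau S^2\le\nu
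\]
core agents.

\paragraph{Full lists.} Add $\nu$ \emph{penalty couples}, divided into batches of $\tau$. Then add \emph{filler couples} until there are $n$ agents on each side. Complete the lists as follows, making every unspecified order strict.
\begin{itemize}
\item A core man ranks his short list, then the penalty women, then everyone else. A core woman ranks her short list, then everyone else.
\item A penalty man ranks the woman of his couple first. Next come the other $\tau-1$ women of his batch, in one tie, then the remaining penalty women, then everyone else.
\item A penalty woman ranks the other $\tau-1$ men of her batch first, in one tie. She ranks the man of her couple last of all men.
\item The members of a filler couple rank each other first.
\end{itemize}
At most $4\nu$ agents have a tie with more than one member. Each has only one such tie, of size at most $\tau$. So $T\le2\nu\tau^2=512\nu S^8$.

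Given a matching, we say that a point $i$ is \emph{idle} if $m_i$ is matched to $w_i$, and that it \emph{advances} if $m_i$ is matched to $w_{i^+}$. A ring is \emph{idle} if all its points are idle, and \emph{complete} if they all advance. A link $i\to j$ is \emph{used} if $m_i$ is matched to $w_j$.

\subsubsection{From a strong cut to a matching}

Let $X$ be a strong cut, enlarged if necessary to exactly $k$ items. Let $Z$ be the set of nodes reachable from $\top$ in $D_X^+$, so $\bot\notin Z$. Define a matching as follows.
\begin{itemize}
\item All rings in hubs of $Z$ are complete, and all other hub rings are idle.
\item For $a\notin X$, let $\ell_a$ be the largest $\ell$ with $s_{a,\ell}\in Z$, or $0$ if there is none. The rings $(a,\ell)$ with $\ell\le\ell_a$ are complete, and the others are idle.
\item Let $a$ be the $j$th smallest item of $X$. In all its rings, $p$ and the $\mathsf C$-points advance, and the $\mathsf D$-points are idle. All its links of type (L5) are used. The $j$th token man is matched to $w_p$ in the ring $(a,R)$, and the $j$th token woman to $m_r$ in the ring $(a,1)$.
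\item All penalty and filler couples are matched.
\end{itemize}
Every core agent has a listed partner, and every other man has his unique first choice. So only listed pairs can be super-blocking. We go through them by type.

An unmatched pair $(m_i,w_i)$ can be super-blocking only if $w_i$ is matched to a token man. An unmatched pair $(m_i,w_{i^+})$ can be super-blocking only if $m_i$ is matched to a token woman. This gives at most $2k$ pairs.

No pair containing a token agent is super-blocking. Agents of items outside $X$ strictly prefer their partners to all token agents. The items of $X$ are matched to the token agents in the order on which both sides agree.

Finally, an unused link $i\to j$ can give a super-blocking pair only if $i$ is not idle and $j^-$ does not advance. This never happens:
\begin{itemize}
\item For (L1) and (L2), the rings of a hub are all idle or all complete.
\item For (L3), if $f$ is not idle then $s_{a,\ell}\in Z$. So $a\in X$ or the ring $(a,\ell)$ is complete. In both cases its point $p$ and its $\mathsf C$-points advance.
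\item For (L4), if a $\mathsf D$-point is not idle then $a\notin X$ and $\ell\le\ell_a$. So $t_{a,\ell}\in Z$.
\item For (L5), an unused link belongs to an item $a\notin X$. If the ring $(a,\ell)$ is complete, so is the ring $(a,\ell-1)$.
\end{itemize}
This proves part (a).

\subsubsection{From a matching to a cut}

Fix a matching with $\beta$ super-blocking pairs. If $12\beta/\nu\ge N$, we return the set of all items. So by \eqref{eq:par} we may assume that
\begin{equation}\label{eq:small}
\beta<\nu S/12=J\tau/8 .
\end{equation}
Call a point \emph{bad} if its man or its woman is matched through a pair that is not listed. Call a ring \emph{sound} if it has no bad point.

\begin{claim}\label{clm:bad}
There are at most $4\beta/\nu$ bad points.
\end{claim}

\begin{proof}
Let $c$ be the number of core men with unlisted partners. There are equally many core men and core women, so exactly $c$ core women have unlisted partners. Hence there are at most $2c$ bad points.

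A penalty man who is separated from the woman of his couple forms a super-blocking pair with at least $\tau-2$ other women of his batch. Since $\tau-2\ge S/6$, \eqref{eq:small} shows that at least $\nu/2$ penalty couples are matched. Now consider the $c$ core men above together with the $\nu$ penalty men. At least $c$ of them are not matched to penalty women, and so prefer every penalty woman to their partners. Each of these men blocks with the woman of each matched penalty couple, as she has her last choice. Thus $\beta\ge c\nu/2$.
\end{proof}

In a hub ring, no link leaves $g$ or an $\mathsf A$-point, and no link enters $f$ or a $\mathsf B$-point. So two rules hold in every sound hub ring.
\begin{enumerate}[label=(R\arabic*)]
\item If $i\in\{g\}\cup\mathsf A$ is not idle, then $i$ advances, and so $i^+$ is not idle.
\item If $i\in\mathsf B\cup\{f\}$ is not idle, then $i^-$ advances, and so $i^-$ is not idle.
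\end{enumerate}
We will also use repeatedly that \emph{a link from an advancing point to an idle point gives a super-blocking pair}.

Call a hub \emph{on} if it has at least $J/8$ sound complete rings, and \emph{off} otherwise.

\begin{claim}\label{clm:state}
A hub that is off has at least $J/8$ sound idle rings. Moreover, $\top$ is on and $\bot$ is off.
\end{claim}

\begin{proof}
Call a sound hub ring \emph{mixed} if it is neither idle nor complete. By (R1) and (R2), a sound ring in which $h$ is idle is idle, and a sound ring in which $f$ advances is complete. So in a mixed ring, neither $m_h$ nor $w_g$ has his or her first choice. Since the links (L1) form ties, a batch with $q$ mixed rings contains at least $q^2-q$ super-blocking pairs.

If a hub had at least $J/2$ mixed rings, convexity would give
\[
\beta\ge\frac J\tau\cdot\frac\tau2\Big(\frac\tau2-1\Big)\ge\frac{J\tau}8,
\]
contrary to \eqref{eq:small}. By Claim~\ref{clm:bad} and \eqref{eq:small}, fewer than $S/3\le J/4$ rings are not sound. So every hub has at least $J/4$ sound rings that are idle or complete, which proves the first statement. The second follows because $\top$ has no sound idle ring and $\bot$ has no sound complete ring.
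\end{proof}

\begin{claim}\label{clm:links}
If a hub has $b$ bad points, then at most $3b$ used links of types (L3) and (L4) have an end in it.
\end{claim}

\begin{proof}
Let $x$ be the number of used links (L3) leaving the hub, and $y$ the number of used links (L4) entering it. The hub has equally many men and women matched outside it, so $|x-y|\le b$. It therefore suffices to show that $\min\{x,y\}\le b$.

Suppose the hub is off, and a used link leaves the point $f$ of a sound ring. By (R2), all $\lambda$ of the $\mathsf B$-points of that ring advance. They have links to the $\mathsf A$-points of at least $J/8$ idle rings. This gives $\beta\ge\lambda^2J/8=J\tau/8$, a contradiction. So $x\le b$.

Suppose the hub is on, and a used link enters the point $h$ of a sound ring. Then the last $\mathsf A$-point of that ring does not advance, so by (R1) all $\lambda$ of its $\mathsf A$-points are idle. They receive links from the $\mathsf B$-points of at least $J/8$ complete rings. Again $\beta\ge J\tau/8$, a contradiction. So $y\le b$.
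\end{proof}

Let $X$ be the set of items that contain a bad point, an end of a used link of type (L3) or (L4), or a woman matched to a token man. This set is computable in polynomial time. By Claims~\ref{clm:bad} and~\ref{clm:links},
\[
|X|\le k+3\cdot4\beta/\nu=k+12\beta/\nu .
\]

It remains to show that $X$ is a cut. Let $a\notin X$. Every woman of item $a$ is matched, through a listed pair, to a man of item $a$. No link (L5) enters the ring $(a,R)$, so the women of this ring are matched to its own men, and no used link leaves it. By downward induction, the same holds for every ring $(a,\ell)$. Each point of such a ring is idle or advances, so the ring is idle or complete.

Suppose that $s_{a,\ell}$ is on. If the ring $(a,\ell)$ were idle, its $\tau$ points in $\mathsf C$ would receive links from at least $J/8$ advancing points $f$, contrary to \eqref{eq:small}. So the ring is complete. If $t_{a,\ell}$ were off, the $\tau$ points in $\mathsf D$ would have links to at least $J/8$ idle points $h$, again contrary to \eqref{eq:small}. So $t_{a,\ell}$ is on.

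Thus every node reachable from $\top$ in $D_X$ is on. Since $\bot$ is off, $X$ is a cut. This proves part (b).\qed

\section{Conclusion}

We have shown that the worst-case number of blocking pairs can be approximated within $\OO(n^{3/2})$ however much information is missing, and that it cannot be approximated within $\OO(n)$ unless DFVS has a constant-factor approximation. For $\delta=n^{-\gamma}$ with $2\le\gamma<3$, the upper and lower bounds have the same exponent.

The main question left open is the exponent for larger $\delta$, which for constant $\delta$ lies between $1$ and $3/2$. Proposition~\ref{prop:red} ties it to cut problems in both directions: polynomial hardness for directed length-bounded cut would raise it above $1$, while showing that it equals $1$ would give a subpolynomial approximation for that problem. Our reduction also uses ties on both sides, so it remains open whether the factor $\OO(n)$ is attainable when only one side has ties, placed anywhere in the lists.

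\begin{thebibliography}{GHMRC11}
\small
\bibitem[ABM05]{ABM05} D.~J. Abraham, P.~Bir\'o, and D.~F. Manlove. ``Almost stable'' matchings in the roommates problem. In \emph{WAOA}, 2005.
\bibitem[BEH+10]{BEH10} G.~Baier, T.~Erlebach, A.~Hall, E.~K\"ohler, P.~Kolman, O.~Pangr\'ac, H.~Schilling, and M.~Skutella. Length-bounded cuts and flows. \emph{ACM Transactions on Algorithms} 7, 2010.
\bibitem[CK20]{CK20} E.~Chlamt\'a\v{c} and P.~Kolman. How to cut a ball without separating: Improved approximations for length bounded cut. In \emph{APPROX}, 2020.
\bibitem[DB13]{DB13} J.~Drummond and C.~Boutilier. Elicitation and approximately stable matching with partial preferences. In \emph{IJCAI}, 2013.
\bibitem[DS05]{DS05} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. \emph{Annals of Mathematics} 162, 2005.
\bibitem[GHMRC11]{GHMRC11} V.~Guruswami, J.~H{\aa}stad, R.~Manokaran, P.~Raghavendra, and M.~Charikar. Beating the random ordering is hard: Every ordering CSP is approximation resistant. \emph{SIAM Journal on Computing} 40, 2011.
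\bibitem[GI89]{GI89} D.~Gusfield and R.~W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem[GM26]{GM26} F.~Glitzner and D.~Manlove. A minimax perspective on almost-stable matchings. arXiv:2601.14195, 2026.
\bibitem[GS62]{GS62} D.~Gale and L.~S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 1962.
\bibitem[GS85]{GS85} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11, 1985.
\bibitem[HG21]{HG21} C.~Hu and V.~K. Garg. Characterization of super-stable matchings. arXiv:2105.09602, 2021.
\bibitem[HIM09]{HIM09} K.~Hamada, K.~Iwama, and S.~Miyazaki. An improved approximation lower bound for finding almost stable maximum matchings. \emph{Information Processing Letters} 109, 2009.
\bibitem[HIM16]{HIM16} K.~Hamada, K.~Iwama, and S.~Miyazaki. The hospitals/residents problem with lower quotas. \emph{Algorithmica} 74, 2016.
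\bibitem[Irv94]{Irv94} R.~W. Irving. Stable marriage and indifference. \emph{Discrete Applied Mathematics} 48, 1994.
\bibitem[Kam24]{Kam24} N.~Kamiyama. Modifying an instance of the super-stable matching problem. arXiv:2402.11918, 2024.
\bibitem[ML18]{ML18} V.~Menon and K.~Larson. Robust and approximately stable marriages under partial information. arXiv:1804.09156, 2018.
\bibitem[Ope26a]{OAI26a} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem[Ope26b]{OAI26b} OpenAI. Constant-factor hardness of directed feedback vertex set. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem[RRV93]{RRV93} A.~E. Roth, U.~G. Rothblum, and J.~H. Vande Vate. Stable matchings, optimal assignments, and linear programming. \emph{Mathematics of Operations Research} 18, 1993.
\bibitem[Sve13]{Sve13} O.~Svensson. Hardness of vertex deletion and project scheduling. \emph{Theory of Computing} 9, 2013.
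\bibitem[TS98]{TS98} C.-P. Teo and J.~Sethuraman. The geometry of fractional stable matchings and its applications. \emph{Mathematics of Operations Research} 23, 1998.
\end{thebibliography}

\end{document}
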